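\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\Fh}{F_{\rm hom}}
\newcommand{\kb}{\bar\kappa}
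\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Degenerate linear growth without blow-up]{Stochastic homogenization of degenerate functionals with linear growth: a proof without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ruf and Zeppieri on the homogenization of non-convex, vectorial, random integral functionals with degenerate linear growth. The lower bound follows from a single inequality between measures, obtained by averaging the cell formula over the translates of a flat box. The proof uses neither a blow-up analysis nor a relaxation theorem in $BV$. It also shows that the integrand need not be lower semicontinuous and that the weight need not be diagonal.
\end{abstract}

\maketitle

\section{Introduction}

The variational theory of stochastic homogenization began with the work of Dal Maso and Modica \cite{DMM} on functionals of the form
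\begin{equation}\label{intro:F}
F_\e(\w)(u)=\int_A f(\w,\tfrac x\e,\nabla u)\dx ,
\end{equation}
where $f$ is stationary, convex in the gradient, and has standard growth of order $p>1$. They observed that the minimal energy with affine boundary values is a subadditive process, so that the theorem of Akcoglu and Krengel \cite{AK} produces the homogenized integrand $\fh$. Non-convex integrands were then treated in \cite{MM}. For $p=1$ the energy may concentrate, and the limit is the functional
\begin{equation}\label{intro:Fhom}
\int_A\fh(\nabla u)\dx+\int_A\fh^\infty\Big(\frac{\mathrm d\D^su}{\mathrm d|\D^su|}\Big)\dd|\D^su|
\end{equation}
on $BV$. This is due to Abddaimi, Michaille, and Licht \cite{AML}; see \cite{CDMSZ} for energies which also contain a surface term.

A second line of research replaces the standard bounds by bounds with an unbounded random weight. Superlinear problems of this kind are studied in \cite{NSS,RR}, and Orlicz-type growth in \cite{APS}. The linear case
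\[
\alpha|\xi\Lambda(\w,x)|\le f(\w,x,\xi)\le|\xi\Lambda(\w,x)|+\lambda(\w,x)
\]
was settled by Ruf and Zeppieri \cite{RZ}. They proved that \eqref{intro:F} $\Gamma$-converges almost surely to \eqref{intro:Fhom} if $\Lambda$ and $\lambda$ have finite first moments and $\Lambda^{-1}$ is bounded, and that these conditions on $\Lambda$ are optimal.

The proof in \cite{RZ} combines a truncation lemma from \cite{RR}, a fundamental estimate, and the relaxation theorem of Ambrosio and Dal Maso \cite{ADM}. Its lower bound follows the blow-up method of Fonseca and M\"uller \cite{FM}. At regular points it uses the approximate differentiability of $u$. At singular points it uses Alberti's Rank-One Theorem \cite{Al}, the compactness and structure of the blow-up limits \cite{ADM}, a lemma of Larsen \cite{La} to prevent loss of mass, and a study of the monotone limit profile near the boundary. Already for homogeneous integrands blow-up is the standard route; Rindler \cite{Ri} dispenses with Alberti's theorem, but still analyses blow-up limits.

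\medskip

In this paper we prove the theorem of \cite{RZ} without blow-up. Let $u_\e\to u$ in $L^1$ and let $\nu$ be a weak$^*$ limit of the energy densities. A single cut-off gives, roughly speaking,
\begin{equation}\label{intro:box}
|R|\,\fh(\nabla\ell)\le\nu(\overline R)+C\int_{\partial R}|u-\ell|\dd\Hd
\end{equation}
for boxes $R$ and affine maps $\ell$. Instead of searching for boxes on which the boundary term is small, we \emph{average over all translates} of one box. The box has height $h$ in a direction $n$ and width $Kh$, and the slope of $\ell$ in the direction $n$ is a difference quotient of $u$. The averaged boundary term then consists of $L^1$-norms of increments of $u$, and these are bounded by the derivative of $u$. Letting $h\to0$ we find that, whenever $c+p\cdot a\le\fh(\xi+a\otimes n)$ for all $a\in\R^m$, the function $v(x)=u(x)-\xi x$ satisfies
\begin{equation}\label{intro:key}
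c\,\Ld+p\cdot(\D v\,n)\le\nu+C\Big(K\,|\D v\,(I-n\otimes n)|+\frac1K|\D v|\Big).
\end{equation}
This is an inequality between measures. Its densities with respect to $\Ld$ give the bulk part of the lower bound, and its densities with respect to $|\D^su|$ give the singular part. The upper bound is obtained by mollification.

Apart from textbook facts, we use only the additive and subadditive ergodic theorems and Alberti's theorem, all of which are also used in \cite{RZ}. No lemma of \cite{RZ} and no semicontinuity or relaxation theorem for quasiconvex integrals is assumed.

Several ingredients are borrowed. The construction of $\fh$ and the piecewise affine recovery sequences are those of \cite{DMM,RZ}. Comparing the densities of $\nu$ with those of the limit energy goes back to \cite{FM,ADM}, and flat boxes are used in the blow-up arguments of \cite{BFM,RZ}. The use of truncation against unbounded weights comes from \cite{RR}, and we choose the truncation level by a continuous version of De Giorgi's averaging trick. The elementary inequality \eqref{eq:rankone} is known; see, e.g., \cite{KK}. What we have not found in the literature is the averaging argument leading from \eqref{intro:box} to \eqref{intro:key}.

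\medskip

{\bf Structure of the paper.} Section \ref{s:prelim} fixes the notation and states the results we quote. The homogenization theorem is stated in Section \ref{s:main}. In Section \ref{s:fhom} we construct $\fh$, and in Section \ref{s:gamma} we prove the $\Gamma$-convergence. The Appendix deals with measurability.

\section{Notation and preliminaries}\label{s:prelim}

\subsection{General notation}
Let $d\ge2$ and $m\ge1$. We write $\Ld(U)=|U|$ for the Lebesgue measure, $Q_\rho(x_0):=x_0+(-\rho/2,\rho/2)^d$, and $\ell_\xi(x):=\xi x$ for $\xi\in\R^{m\times d}$. By a \emph{cube} we mean a set $Q_\rho(x_0)$, and by a \emph{box} an open rectangular parallelepiped of any orientation. The class of bounded open subsets of $\R^d$ with Lipschitz boundary is denoted by $\A$.

Matrices carry the Euclidean norm. For the weight $\Lambda$ and its inverse the operator norm would do equally well. For $n\in\mathbb S^{d-1}$ we set $\pi_n:=I-n\otimes n$. Limits as $\e\to0$ are taken along an arbitrary sequence, and exceptional null sets never depend on this sequence.

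\subsection{BV-functions}
For $u\in BV(A,\R^m)$ we write
\[
\D u=\nabla u\,\Ld+\D^su,\qquad H_u:=\frac{\mathrm d\D^su}{\mathrm d|\D^su|}.
\]
If $A\in\A$, then $u$ has an extension in $BV(\R^d,\R^m)$ with $|\D u|(\partial A)=0$ \cite[Proposition 3.21]{AFP}. The only fine property of $BV$-functions that we need is the following; see \cite{MV} for a short proof.

\begin{theorem}[Alberti \cite{Al}]\label{t:alberti}
If $u$ is a function of bounded variation on an open subset of $\R^d$, then $H_u(x)$ has rank one for $|\D^su|$-a.e.\ $x$.
\end{theorem}

A continuous function $g\colon\R^{m\times d}\to\R$ is quasiconvex if $|Q|g(\xi)\le\int_Qg(\xi+\nabla w)\dx$ for all $\xi$, all cubes $Q$, and all $w\in W^{1,\infty}_0(Q,\R^m)$. In this case $a\mapsto g(\xi+a\otimes n)$ is convex on $\R^m$ for all $\xi$ and $n$ \cite[Theorem 5.3]{Da}.

\subsection{Ergodic theory}
Let $(\Omega,\F,\P)$ be a complete probability space. Let $\{\tau_z\}_{z\in\R^d}$ be a group of measure-preserving maps of $\Omega$ such that $(\w,z)\mapsto\tau_z\w$ is jointly measurable. We assume that the group is ergodic: if $\P(\tau_zE\,\triangle\,E)=0$ for all $z$, then $\P(E)\in\{0,1\}$.

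We use Birkhoff's theorem in the following form; see \cite[Chapter 7]{JKO} and \cite[Lemma 4.1]{RR}.

\begin{theorem}[Additive ergodic theorem]\label{t:add}
Let $g\in L^1(\Omega)$. For a.e.\ $\w$, the functions $x\mapsto g(\tau_{x/\e}\w)$ converge to $\E[g]$ weakly in $L^1(U)$ as $\e\to0$, for every bounded open set $U$.
\end{theorem}

The next result is due to Akcoglu and Krengel \cite{AK}; for the version with arbitrary cubes see \cite[Theorem 4.3]{LM}.

\begin{theorem}[Subadditive ergodic theorem]\label{t:sub}
Let $\mu\colon\Omega\times\A\to[0,+\infty)$ be measurable in $\w$ and assume that
\begin{enumerate}
\item $\mu(\w,A+z)=\mu(\tau_z\w,A)$ for all $z\in\R^d$;
\item $\mu(\w,A)\le\sum_i\mu(\w,A_i)$ whenever finitely many disjoint sets $A_i\in\A$ are contained in $A$ and cover it up to a null set;
\item $\mu(\w,A)\le\int_Ag(\tau_x\w)\dx$ for some fixed $g\in L^1(\Omega)$.
\end{enumerate}
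Then there is a measurable $\phi\colon\Omega\to[0,+\infty)$ such that, for a.e.\ $\w$ and every cube $Q$, $\mu(\w,tQ)/|tQ|\to\phi(\w)$ as $t\to+\infty$.
\end{theorem}

\section{Setting of the problem and statement of the main result}\label{s:main}

In the following assumption measurability refers to the product of $\F$, the Lebesgue $\sigma$-algebra of $\R^d$, and, in the case of $f$, the Borel $\sigma$-algebra of $\R^{m\times d}$.

\begin{assumption}[Admissible integrands]\label{a:1}
The functions $f\colon\Omega\times\R^d\times\R^{m\times d}\to[0,+\infty)$, $\Lambda\colon\Omega\times\R^d\to\R^{d\times d}$, and $\lambda\colon\Omega\times\R^d\to[0,+\infty)$ are measurable and have the following properties.
\begin{itemize}
\item[(A1)] (growth) $|\Lambda(\cdot,0)|,\lambda(\cdot,0)\in L^1(\Omega)$, $|\Lambda(\cdot,0)^{-1}|\in L^\infty(\Omega)$, and there is $\alpha>0$ such that for all $(\w,x,\xi)$
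\begin{equation}\label{eq:gc}
\alpha|\xi\Lambda(\w,x)|\le f(\w,x,\xi)\le|\xi\Lambda(\w,x)|+\lambda(\w,x).
\end{equation}
\item[(A2)] (stationarity) $f(\tau_z\w,x,\xi)=f(\w,x+z,\xi)$ for all $(z,\w,x,\xi)$, and likewise for $\Lambda$ and $\lambda$.
\end{itemize}
\end{assumption}

For $u\in L^1_{\rm loc}(\R^d,\R^m)$ and $A\in\A$ let
\[
F_\e(\w)(u,A):=\int_Af(\w,\tfrac x\e,\nabla u)\dx\quad\text{if }u\in W^{1,1}(A,\R^m),
\]
and $F_\e(\w)(u,A):=+\infty$ otherwise. For a bounded open set $U$ let
\[
\mu_\xi(\w,U):=\inf\Big\{\int_Uf(\w,x,\nabla u)\dx:\ u\in\ell_\xi+W^{1,1}_0(U,\R^m)\Big\}.
\]

\begin{theorem}[Stochastic homogenization]\label{t:main}
Under Assumption \ref{a:1} there are a deterministic function $\fh\colon\R^{m\times d}\to[0,+\infty)$ and a set $\widetilde\Omega\in\F$ with $\P(\widetilde\Omega)=1$ such that the following hold.
\begin{enumerate}
\item[i.] For every $\w\in\widetilde\Omega$, every $\xi\in\R^{m\times d}$, and every cube $Q$,
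\[
\lim_{t\to+\infty}\frac{\mu_\xi(\w,tQ)}{|tQ|}=\fh(\xi).
\]
\item[ii.] The function $\fh$ is Lipschitz continuous and quasiconvex, and
\begin{equation}\label{eq:prop}
\fh(\xi)=\lim_{t\to+\infty}\frac{\E[\mu_\xi(\cdot,Q_t(0))]}{t^d},\qquad
\alpha c_0|\xi|\le\fh(\xi)\le C_0|\xi|+C_1,
\end{equation}
where $c_0:=\||\Lambda(\cdot,0)^{-1}|\|^{-1}_{L^\infty(\Omega)}$, $C_0:=\sup_{|\eta|=1}\E[|\eta\Lambda(\cdot,0)|]$, and $C_1:=\E[\lambda(\cdot,0)]$.
\item[iii.] For every $\w\in\widetilde\Omega$ and every $A\in\A$, the functionals $F_\e(\w)(\cdot,A)$ $\Gamma$-converge in $L^1_{\rm loc}(\R^d,\R^m)$ to
\[
\Fh(u,A):=\begin{cases}\displaystyle\int_A\fh(\nabla u)\dx+\int_A\fh^\infty(H_u)\dd|\D^su|&\text{if }u\in BV(A,\R^m),\\[2mm]+\infty&\text{otherwise,}\end{cases}
\]
where $\fh^\infty(\xi):=\limsup_{t\to+\infty}\fh(t\xi)/t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{t:main} contains \cite[Theorem 3.1]{RZ}, where it is assumed in addition that $\Lambda$ is diagonal and that $f$ is lower semicontinuous in $\xi$. If $f=f(\xi)$ is quasiconvex, then $\fh=f$, and we recover the relaxation theorem of \cite{ADM} for coercive integrands on Lipschitz domains.
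\end{remark}

\section{Existence of $\fh$}\label{s:fhom}

Set $\kappa:=|\Lambda|+\lambda$ and $\kb:=\E[\kappa(\cdot,0)]$. Let $\Omega_0$ be the set of those $\w$ for which $\kappa(\w,\cdot)\in L^1_{\rm loc}(\R^d)$ and $|\Lambda(\w,\cdot)^{-1}|\le1/c_0$ a.e. By stationarity and Tonelli's theorem, $\Omega_0$ is invariant and has probability one. For $\w\in\Omega_0$, a.e.\ $x$, and all $\xi$ we have
\begin{equation}\label{eq:bounds}
\alpha c_0|\xi|\le f(\w,x,\xi)\le(1+|\xi|)\,\kappa(\w,x).
\end{equation}
Dropping $\w$ from the notation, we put $\kappa_\e(x):=\kappa(\w,x/\e)$ and
\[
m_\e(\xi,U):=\inf\Big\{\int_Uf(\w,\tfrac x\e,\xi+\nabla w)\dx:\ w\in W^{1,1}_0(U,\R^m)\Big\}=\e^d\mu_\xi(\w,U/\e).
\]
If $U_i$ are finitely many disjoint open subsets of $U$, then extending test functions by zero gives
\begin{equation}\label{eq:sub}
m_\e(\xi,U)\le\sum_im_\e(\xi,U_i)+(1+|\xi|)\int_{U\setminus\bigcup_iU_i}\kappa_\e\dx .
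\end{equation}

\begin{lemma}[Homogenization formula]\label{l:cell}
There are a function $\fh$ as in Theorem \ref{t:main}\,ii.\ and a set $\widetilde\Omega\subset\Omega_0$ of probability one such that, for every $\w\in\widetilde\Omega$, we have $\kappa_\e\rightharpoonup\kb$ weakly in $L^1$ of every bounded open set, and
\begin{equation}\label{eq:cell}
\lim_{\e\to0}m_\e(\xi,U)=|U|\,\fh(\xi)
\end{equation}
for every $\xi\in\R^{m\times d}$ and every bounded open set $U$ with $|\partial U|=0$.
\end{lemma}

\begin{proof}
{\bf Step 1:} \emph{Cubes and rational $\xi$.}
Fix $\xi\in\Q^{m\times d}$ and redefine $\mu_\xi$ as zero outside $\Omega_0$. By Lemma \ref{l:meas}, stationarity, \eqref{eq:sub}, and \eqref{eq:bounds}, Theorem \ref{t:sub} applies to $\mu_\xi$. Let $\phi$ be the limit. For $z\in\R^d$, $s\in(0,1)$, and large $t$ we have $Q_{st}(0)\subset Q_t(z)\subset Q_{t/s}(0)$, so that
\[
\mu_\xi(\tau_z\w,Q_t(0))\le\mu_\xi(\w,Q_{st}(0))+(1+|\xi|)\int_{Q_{t/s}(0)\setminus Q_{st}(0)}\kappa(\w,x)\dx .
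\]
Divide by $t^d$, let $t\to+\infty$ using Theorem \ref{t:add}, and let $s\to1$. This gives $\phi\circ\tau_z\le\phi$ a.s., and equality follows by considering $-z$. By ergodicity $\phi$ is a.s.\ equal to a constant, which we call $\fh(\xi)$.

Let $\widetilde\Omega\subset\Omega_0$ be a set of probability one on which $\kappa_\e\rightharpoonup\kb$ and \eqref{eq:cell} holds for all cubes and all rational $\xi$. We fix $\w\in\widetilde\Omega$.

\smallskip
{\bf Step 2:} \emph{Cubes and arbitrary $\xi$.}
Let $Q=Q_\rho(x_0)$ and $Q'=Q_{s\rho}(x_0)$ with $s\in(0,1)$. Take a Lipschitz function $0\le\varphi\le1$ with $\varphi=1$ on $Q'$, $\varphi=0$ on $\partial Q$, and $|\nabla\varphi|\le2/((1-s)\rho)$. Given matrices $\xi,\zeta$, we test $m_\e(\zeta,Q)$ with $\varphi(x)(\xi-\zeta)(x-x_0)+w(x)$, where $w\in W^{1,1}_0(Q',\R^m)$. The total gradient equals $\xi+\nabla w$ on $Q'$, and its norm is at most $|\zeta|+|\xi-\zeta|(1+\sqrt d/(1-s))$ on $Q\setminus Q'$. Since $|Q\setminus Q'|\le d(1-s)|Q|$, \eqref{eq:bounds} yields
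\begin{equation}\label{eq:lip}
\limsup_{\e\to0}\big(m_\e(\zeta,Q)-m_\e(\xi,Q')\big)\le L|Q|\big((1-s)(1+|\zeta|)+|\xi-\zeta|\big),
\end{equation}
with $L$ depending only on $d$ and $\kb$.

Taking $\xi,\zeta$ rational and $s\to1$ shows that $\fh$ is $L$-Lipschitz on $\Q^{m\times d}$. We extend it to $\R^{m\times d}$ by continuity. For arbitrary $\zeta$, taking rational $\xi\to\zeta$ and $s\to1$ in \eqref{eq:lip} gives $\limsup_\e m_\e(\zeta,Q)\le|Q|\fh(\zeta)$. For arbitrary $\xi$ and fixed $Q'$, taking rational $\zeta\to\xi$ and $s\to1$ gives $\liminf_\e m_\e(\xi,Q')\ge|Q'|\fh(\xi)$. Thus \eqref{eq:cell} holds for all cubes and all $\xi$.

\smallskip
{\bf Step 3:} \emph{General sets.}
Any bounded open set $U$ can be filled, up to arbitrarily small measure, by finitely many disjoint cubes. Hence \eqref{eq:sub} gives $\limsup_\e m_\e(\xi,U)\le|U|\fh(\xi)$. If $|\partial U|=0$ and $Q\supset\overline U$ is a cube, then
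\[
m_\e(\xi,U)\ge m_\e(\xi,Q)-m_\e(\xi,Q\setminus\overline U)
\]
by \eqref{eq:sub}. The upper bound for $Q\setminus\overline U$ now gives the lower bound for $U$.

\smallskip
{\bf Step 4:} \emph{Properties of $\fh$.}
Let $w\in W^{1,\infty}_0(Q,\R^m)$ be affine on each simplex $T_i$ of a finite triangulation of a cube $Q$. Adding to $w$ test functions on the $T_i$, we get $m_\e(\xi,Q)\le\sum_im_\e(\xi+\nabla w|_{T_i},T_i)$. By \eqref{eq:cell},
\[
|Q|\fh(\xi)\le\int_Q\fh(\xi+\nabla w)\dx .
\]
Such functions $w$ are dense in $W^{1,1}_0(Q,\R^m)$ and $\fh$ is Lipschitz, so $\fh$ is quasiconvex.

The random variables $t^{-d}\mu_\xi(\cdot,Q_t(0))$ are dominated by $(1+|\xi|)t^{-d}\int_{Q_t(0)}\kappa(\cdot,x)\dx$. These majorants converge a.s.\ to their common expectation $(1+|\xi|)\kb$. The generalized dominated convergence theorem therefore gives the formula in \eqref{eq:prop}. Testing with $\ell_\xi$ shows that $\E[\mu_\xi(\cdot,Q_t(0))]\le t^d(C_0|\xi|+C_1)$. Finally, \eqref{eq:bounds} and Jensen's inequality show that $m_\e(\xi,Q)\ge\alpha c_0|\xi||Q|$. This proves the bounds in \eqref{eq:prop}.
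\end{proof}

\section{$\Gamma$-convergence}\label{s:gamma}

From now on $\w\in\widetilde\Omega$ and $A\in\A$ are fixed, and we write $F_\e$ for $F_\e(\w)$. As above, $L$ is a Lipschitz constant of $\fh$, and hence also of $\fh^\infty$. The weakly convergent sequence $(\kappa_\e)$ is equi-integrable on $A$. Consequently,
\begin{equation}\label{eq:product}
\int_Ab_\e\kappa_\e\dx\to\kb\int_Ab\dx\qquad\text{if }b_\e\to b\text{ in }L^1(A)\text{ and }\sup_\e\|b_\e\|_{L^\infty(A)}<+\infty .
\end{equation}

We begin with two lemmas for the lower bound. In both of them we consider functions $u_\e\in W^{1,1}(A,\R^m)$ such that
\begin{equation}\label{eq:setting}
\begin{gathered}
u_\e\to u\text{ in }L^1(A,\R^m),\qquad\sup_\e F_\e(u_\e,A)<+\infty,\\
\nu_\e:=f(\w,\tfrac\cdot\e,\nabla u_\e)\,\Ld\overset{*}{\rightharpoonup}\nu\quad\text{as measures on }A.
\end{gathered}
\end{equation}
By \eqref{eq:bounds} the gradients $\nabla u_\e$ are then bounded in $L^1$, so that $u\in BV(A,\R^m)$. The first lemma is the precise form of \eqref{intro:box}.

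\begin{lemma}[Comparison with affine maps]\label{l:box}
Assume \eqref{eq:setting}. Let $R$ be a box with $\overline R\subset A$, let $\delta>0$, and set $S:=\{y\in\overline R:\dist(y,\partial R)\le\delta\}$. Then every affine map $\ell$ with gradient $\xi$ satisfies
\[
|R|\,\fh(\xi)\le\nu(\overline R)+\frac{\nu(S)}\alpha+\kb(1+2|\xi|)|S|+\frac\kb\delta\int_S|u-\ell|\dx .
\]
\end{lemma}

\begin{proof}
Write $v_\e:=u_\e-\ell$ and let $e_\e$ be the density of $\nu_\e$. Fix $k>1$. By Tonelli's theorem,
\[
\int_k^{k^2}\bigg(\int_{R\cap\{|v_\e|>M\}}\frac M{|v_\e|}\,e_\e\dx\bigg)\frac{\mathrm dM}M\le\nu_\e(R).
\]
Hence there is $M=M_\e\in[k,k^2]$ for which the inner integral is at most $\nu_\e(R)/\log k$.

Let $\Pi(y):=y\,M/\max\{|y|,M\}$ be the projection onto the closed ball of radius $M$ in $\R^m$. Let $\varphi:=\min\{1,\dist(\cdot,\partial R)/\delta\}$, and define
\[
w:=\varphi\,\Pi(v_\e)\in W^{1,1}_0(R,\R^m).
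\]
Outside the set $G:=S\cup\{|v_\e|>M\}$ we have $\xi+\nabla w=\nabla u_\e$ a.e. On $G$ we have
\[
\xi+\nabla w=\xi+\varphi\,J(\nabla u_\e-\xi)+\Pi(v_\e)\otimes\nabla\varphi ,
\]
where $J$ is an $m\times m$ matrix of operator norm at most $\min\{1,M/|v_\e|\}$. Put $b_\e:=\min\{|v_\e|,k^2\}$. Using both inequalities in \eqref{eq:gc}, we find that a.e.\ on $G$
\[
f(\w,\tfrac x\e,\xi+\nabla w)\le\min\Big\{1,\frac M{|v_\e|}\Big\}\frac{e_\e}\alpha+(1+2|\xi|)\kappa_\e+\frac1\delta\chi_Sb_\e\kappa_\e .
\]
Since $\chi_G\le\chi_S+b_\e/k$, the choice of $M$ gives
\[
m_\e(\xi,R)\le\Big(1+\frac1{\alpha\log k}\Big)\nu_\e(R)+\frac{\nu_\e(S)}\alpha
+\int_R\Big((1+2|\xi|)\Big(\chi_S+\frac{b_\e}k\Big)+\frac{\chi_Sb_\e}\delta\Big)\kappa_\e\dx .
\]
The functions $b_\e$ are bounded by $k^2$ and converge in $L^1$ to $\min\{|u-\ell|,k^2\}\le|u-\ell|$. We let $\e\to0$, using \eqref{eq:cell}, \eqref{eq:product}, and the compactness of $\overline R$ and $S$. The claim follows as $k\to+\infty$.
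\end{proof}

The second lemma is the main step of the proof. It replaces the blow-up at both regular and singular points.

\begin{lemma}[An inequality between measures]\label{l:key}
Assume \eqref{eq:setting}. Let $\xi\in\R^{m\times d}$, $n\in\mathbb S^{d-1}$, $c\in\R$, and $p\in\R^m$ be such that
\begin{equation}\label{eq:minorant}
c+p\cdot a\le\fh(\xi+a\otimes n)\qquad\text{for all }a\in\R^m .
\end{equation}
Set $v:=u-\ell_\xi$ and $C_*:=4d^2\kb$. Then for every $K\ge1$
\begin{equation}\label{eq:key}
c\,\Ld+p\cdot(\D v\,n)\le\nu+C_*\Big(K|\D v\,\pi_n|+\frac1K|\D v|\Big)\qquad\text{as measures on }A.
\end{equation}
\end{lemma}

\begin{proof}
Complete $n$ to an orthonormal basis $n_1,\dots,n_{d-1},n$, and for $h>0$ consider the box
\[
R:=\{y\in\R^d:\ 0<y\cdot n<h,\ \ 0<y\cdot n_i<Kh\ \text{ for }1\le i\le d-1\}.
\]
Fix $\psi\in C^\infty_c(A)$ with $\psi\ge0$, and let $h$ be so small that $\supp\psi+\overline R\subset A$. Then $\psi_h(z):=\max_{y\in\overline R}\psi(z-y)$ belongs to $C_c(A)$, and $\psi_h\to\psi$ uniformly as $h\to0$.

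\smallskip
{\bf Step 1:} \emph{Averaging over translates.}
For $x\in\supp\psi$ define a difference quotient $a_h(x)$ and an affine map $\ell^x$ by
\[
a_h(x):=\frac{v(x+hn)-v(x)}h,\qquad\ell^x(x+y):=u(x)+\xi y+(y\cdot n)\,a_h(x).
\]
The gradient of $\ell^x$ is $\xi+a_h(x)\otimes n$. For $y\in\overline R$ let
\[
E(y):=\int\psi(x)\,|u-\ell^x|(x+y)\dx=\int\psi(x)\,\big|v(x+y)-v(x)-(y\cdot n)a_h(x)\big|\dx .
\]
The function $E$ is continuous, because translations are continuous in $L^1$.

Apply Lemma \ref{l:box} to the box $x+R$ and the map $\ell^x$, multiply by $\psi(x)/|R|$, and integrate in $x$. With $S$ denoting the boundary layer of $R$, Fubini's theorem gives
\[
\int\psi(x)\,\nu(x+\overline R)\dx\le|R|\int\psi_h\dd\nu,\qquad\int\psi(x)\,\nu(x+S)\dx\le|S|\int\psi_h\dd\nu .
\]
As $\delta\to0$ we have $|S|\to0$ and $\delta^{-1}\int_SE\dy\to\int_{\partial R}E\dd\Hd$. Since $a_h$ is integrable on $\supp\psi$, the second and third terms in Lemma \ref{l:box} disappear in the limit. Together with \eqref{eq:minorant} this gives
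\begin{equation}\label{eq:averaged}
\int\psi\,(c+p\cdot a_h)\dx\le\int\psi_h\dd\nu+\frac\kb{|R|}\int_{\partial R}E\dd\Hd .
\end{equation}

\smallskip
{\bf Step 2:} \emph{The boundary term.}
For $y_0,y_1\in\overline R$ we have
\begin{equation}\label{eq:transl}
\int\psi(x)\,|v(x+y_1)-v(x+y_0)|\dx\le\int\psi_h\dd|\D v\,(y_1-y_0)| .
\end{equation}
For smooth $v$ this follows by integrating $\nabla v$ along the segment from $x+y_0$ to $x+y_1$, and for general $v$ by mollification. Set
\[
I_{\rm tan}:=\int\psi_h\dd|\D v\,\pi_n|,\qquad I_{\rm tot}:=\int\psi_h\dd|\D v| .
\]
Write $y\in\overline R$ as $y=y'+sn$, where $y'=\pi_ny$, $|y'|\le\sqrt d\,Kh$, and $0\le s\le h$. Then
\[
v(x+y)-v(x)-s\,a_h(x)=\big[v(x+y)-v(x+sn)\big]+\big[v(x+sn)-v(x)-s\,a_h(x)\big].
\]
By \eqref{eq:transl}, the first bracket contributes at most $\sqrt d\,Kh\,I_{\rm tan}$ to $E(y)$, and the second at most $2h\,I_{\rm tot}$. Moreover, the second bracket \emph{vanishes} on the two large faces $\{s=0\}$ and $\{s=h\}$. The remaining faces have total area $2(d-1)|R|/(Kh)$, and the whole of $\partial R$ has area at most $2d|R|/h$. Therefore
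\begin{equation}\label{eq:boundary}
\frac1{|R|}\int_{\partial R}E\dd\Hd\le2d\sqrt d\,K\,I_{\rm tan}+\frac{4(d-1)}K\,I_{\rm tot}\le4d^2\Big(KI_{\rm tan}+\frac1KI_{\rm tot}\Big).
\end{equation}
Insert \eqref{eq:boundary} into \eqref{eq:averaged} and let $h\to0$. Since $a_h\to\D v\,n$ in the sense of distributions, we obtain \eqref{eq:key} tested with $\psi$.
\end{proof}

We can now prove the two $\Gamma$-convergence inequalities, starting with the upper bound.

\begin{proposition}\label{p:ub}
For every $u\in L^1_{\rm loc}(\R^d,\R^m)$ there are $u_\e\to u$ in $L^1_{\rm loc}(\R^d,\R^m)$ such that $\limsup_{\e\to0}F_\e(u_\e,A)\le\Fh(u,A)$.
\end{proposition}

\begin{proof}
We may assume that $u\in BV(A,\R^m)$. It suffices to construct $u_\e$ on $A$, since we can set $u_\e:=u$ elsewhere. Thus we have to show that $F''(u)\le\Fh(u,A)$, where $F''$ is the $\Gamma$-limsup of $F_\e(\cdot,A)$ in $L^1(A,\R^m)$. Recall that $F''$ is lower semicontinuous.

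\smallskip
{\bf Step 1:} \emph{$u\in C^\infty(\R^d,\R^m)$.}
Rescale a fixed periodic triangulation of $\R^d$ so that its simplices have diameter at most $r$, and let $\hat u_r$ be the piecewise affine interpolant of $u$. Then $\hat u_r\to u$ in $W^{1,\infty}_{\rm loc}$ as $r\to0$. Let $T_i$ be the open simplices which meet $A$. Choose $w_{\e,i}\in W^{1,1}_0(T_i,\R^m)$ attaining $m_\e(\nabla\hat u_r|_{T_i},T_i)$ up to an error $\e$, and set $u_{\e,r}:=\hat u_r+\sum_iw_{\e,i}$. By \eqref{eq:cell},
\[
\limsup_{\e\to0}F_\e(u_{\e,r},A)\le\lim_{\e\to0}\sum_iF_\e(u_{\e,r},T_i)=\sum_i\int_{T_i}\fh(\nabla\hat u_r)\dx .
\]
As $r\to0$ the right-hand side tends to $\int_A\fh(\nabla u)\dx$, because $|\partial A|=0$. Moreover, by Poincar\'e's inequality and \eqref{eq:bounds},
\[
\|u_{\e,r}-\hat u_r\|_{L^1(A)}\le r\sum_i\|\nabla w_{\e,i}\|_{L^1(T_i)}\le r\sum_i\Big(\frac{F_\e(u_{\e,r},T_i)}{\alpha c_0}+\|\nabla\hat u_r\|_{L^1(T_i)}\Big).
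\]
The limsup in $\e$ of the right-hand side is $O(r)$. A diagonal argument gives $F''(u)\le\int_A\fh(\nabla u)\dx$.

\smallskip
{\bf Step 2:} \emph{$u\in BV(A,\R^m)$.}
Let $B$ have rank at most one. By convexity along the line $\xi+\R B$, we have $\fh(\xi+B)-\fh(\xi)\le(\fh(\xi+tB)-\fh(\xi))/t$ for $t\ge1$. Since $\fh$ is Lipschitz, letting $t\to+\infty$ gives
\begin{equation}\label{eq:rankone}
\fh(\xi+B)\le\fh(\xi)+\fh^\infty(B).
\end{equation}
It follows that
\begin{equation}\label{eq:rankone2}
\fh\Big(\xi+\int H\dd\sigma\Big)\le\fh(\xi)+\int\fh^\infty(H)\dd\sigma
\end{equation}
for every finite positive measure $\sigma$ and every bounded measurable $H$ whose values have rank one. Indeed, if $H$ takes finitely many values, we iterate \eqref{eq:rankone} and use that $\fh^\infty$ is positively $1$-homogeneous. The general case follows by uniform approximation.

Extend $u|_A$ to a function in $BV(\R^d,\R^m)$, still called $u$, with $|\D u|(\partial A)=0$. Let $u_r:=\rho_r*u$, where $\rho_r\ge0$ is a standard mollifier supported in the ball of radius $r$. By Theorem \ref{t:alberti} we may apply \eqref{eq:rankone2} with $H=H_u$ and $\sigma=\rho_r(x-\cdot)|\D^su|$. This gives
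\[
\fh(\nabla u_r(x))\le\fh\big((\rho_r*\nabla u)(x)\big)+\int\rho_r(x-y)\fh^\infty(H_u(y))\dd|\D^su|(y).
\]
Integrating over $A$ and using Step 1, we obtain
\[
F''(u_r)\le\int_A\fh(\rho_r*\nabla u)\dx+\int_{\{\dist(\cdot,A)\le r\}}\fh^\infty(H_u)\dd|\D^su| .
\]
As $r\to0$ the right-hand side tends to $\Fh(u,A)$, while $u_r\to u$ in $L^1$. The lower semicontinuity of $F''$ concludes the proof.
\end{proof}

\begin{proposition}\label{p:lb}
If $u_\e\to u$ in $L^1_{\rm loc}(\R^d,\R^m)$, then $\Fh(u,A)\le\liminf_{\e\to0}F_\e(u_\e,A)$.
\end{proposition}

\begin{proof}
We may assume that the liminf is finite. After passing to a subsequence, it is a limit and \eqref{eq:setting} holds. Let $\theta_a$ and $\theta_s$ be the Radon--Nikod\'ym densities of the absolutely continuous parts of $\nu$ with respect to $\Ld$ and $|\D^su|$, respectively. These two measures are mutually singular, so
\[
\lim_{\e\to0}F_\e(u_\e,A)\ge\nu(A)\ge\int_A\theta_a\dx+\int_A\theta_s\dd|\D^su| .
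\]
We bound $\theta_a$ and $\theta_s$ from below by taking densities in \eqref{eq:key}. Recall that each function $a\mapsto\fh(\xi+a\otimes n)$ is convex and $L$-Lipschitz. It therefore has a subgradient $p$ at every point, and $|p|\le L$.

\smallskip
{\bf Step 1:} \emph{$\theta_a\ge\fh(\nabla u)$ a.e.\ in $A$.}
Fix any $n\in\mathbb S^{d-1}$ and let $\xi\in\Q^{m\times d}$. Then \eqref{eq:minorant} holds with $c=\fh(\xi)$ and with $p$ a subgradient at $a=0$. Take $K=1$ in \eqref{eq:key} and pass to densities with respect to $\Ld$. We find that for a.e.\ $x$
\[
\fh(\xi)\le\theta_a(x)+(L+2C_*)\,|\nabla u(x)-\xi| .
\]
Outside a null set this holds for all rational $\xi$, and we let $\xi\to\nabla u(x)$.

\smallskip
{\bf Step 2:} \emph{$\theta_s\ge\fh^\infty(H_u)$ $|\D^su|$-a.e.\ in $A$.}
Let $(b,n)$ belong to a countable dense subset of $\R^m\times\mathbb S^{d-1}$, let $B:=b\otimes n$, and let $t,K\in\N$. Let $p$ be a subgradient of $a\mapsto\fh(a\otimes n)$ at $a=tb$. Then \eqref{eq:minorant} holds with $\xi=0$ and $c=\fh(tB)-t\,p\cdot b$. Choosing $a=0$ there shows that
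\[
p\cdot b\ge\frac{\fh(tB)-\fh(0)}t .
\]
Now pass to densities with respect to $|\D^su|$ in \eqref{eq:key}. The term $c\,\Ld$ drops out, and for $|\D^su|$-a.e.\ $x$ we get
\[
p\cdot(H_u(x)n)\le\theta_s(x)+C_*\Big(K|H_u(x)\pi_n|+\frac1K\Big).
\]
Since $Bn=b$ and $B\pi_n=0$, the last two inequalities give
\[
\frac{\fh(tB)-\fh(0)}t\le\theta_s(x)+(L+C_*K)\,|H_u(x)-B|+\frac{C_*}K .
\]
Outside a $|\D^su|$-null set this holds for all the countably many choices of $B$, $t$, and $K$, and by Theorem \ref{t:alberti} the matrix $H_u(x)$ has rank one. We may thus let $B\to H_u(x)$, then $K\to+\infty$, and finally $t\to+\infty$. As $\fh$ is Lipschitz, the limsup defining $\fh^\infty$ can be taken along the integers, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Statements i.\ and ii.\ are contained in Lemma \ref{l:cell}, with $t=1/\e$. Statement iii.\ follows from Propositions \ref{p:ub} and \ref{p:lb}, which hold for every $\w\in\widetilde\Omega$ and every $A\in\A$.
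\end{proof}

\appendix

\section{Measurability}

We use the measurable projection theorem \cite[Theorem III.23]{CV}: if $(\Omega,\F,\P)$ is complete and $X$ is a complete separable metric space with Borel $\sigma$-algebra $\mathcal B(X)$, then the projection onto $\Omega$ of any set in $\F\otimes\mathcal B(X)$ belongs to $\F$.

\begin{lemma}\label{l:meas}
For every $\xi\in\R^{m\times d}$ and every bounded open set $U$, the function $\mu_\xi(\cdot,U)$ is $\F$-measurable.
\end{lemma}

\begin{proof}
Let $X:=W^{1,1}_0(U,\R^m)$, with its elements extended by zero. For $j\in\N$ the mean value of $\nabla w$ over $Q_{1/j}(x)$ is a continuous function of $(w,x)\in X\times\R^d$. Let $\gamma(w,x)$ be its limit as $j\to+\infty$ where this limit exists, and zero elsewhere. Then $\gamma$ is Borel measurable, and $\gamma(w,\cdot)=\nabla w$ a.e.\ for every $w$. By Tonelli's theorem,
\[
\Phi(\w,w):=\int_Uf(\w,x,\xi+\gamma(w,x))\dx
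\]
is $\F\otimes\mathcal B(X)$-measurable. For each $c\in\R$ the set $\{\mu_\xi(\cdot,U)<c\}$ is the projection of $\{\Phi<c\}$ onto $\Omega$, and therefore belongs to $\F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AML} Y.~Abddaimi, G.~Michaille and C.~Licht, Stochastic homogenization for an integral functional of a quasiconvex function with linear growth, \emph{Asymptot. Anal.} {\bf 15} (1997), 183--202.

\bibitem{AK} M.~A.~Akcoglu and U.~Krengel, Ergodic theorems for superadditive processes, \emph{J. Reine Angew. Math.} {\bf 323} (1981), 53--67.

\bibitem{Al} G.~Alberti, Rank one property for derivatives of functions with bounded variation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf 123} (1993), 239--274.

\bibitem{ADM} L.~Ambrosio and G.~Dal~Maso, On the relaxation in $BV(\Omega;\R^m)$ of quasi-convex integrals, \emph{J. Funct. Anal.} {\bf 109} (1992), 76--97.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Clarendon Press, Oxford, 2000.

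\bibitem{APS} D.~Aruta, F.~Prinari and F.~Solombrino, Stochastic homogenization of nonconvex unbounded integral functionals with generalized Orlicz growth, preprint (2026), arXiv:2603.29465.

\bibitem{BFM} G.~Bouchitt\'e, I.~Fonseca and L.~Mascarenhas, A global method for relaxation, \emph{Arch. Ration. Mech. Anal.} {\bf 145} (1998), 51--98.

\bibitem{CDMSZ} F.~Cagnetti, G.~Dal~Maso, L.~Scardia and C.~I.~Zeppieri, A global method for deterministic and stochastic homogenisation in $BV$, \emph{Ann. PDE} {\bf 8} (2022), Paper No. 8.

\bibitem{CV} C.~Castaing and M.~Valadier, \emph{Convex Analysis and Measurable Multifunctions}, Lecture Notes in Math. 580, Springer, Berlin, 1977.

\bibitem{Da} B.~Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, New York, 2008.

\bibitem{DMM} G.~Dal~Maso and L.~Modica, Nonlinear stochastic homogenization and ergodic theory, \emph{J. Reine Angew. Math.} {\bf 368} (1986), 28--42.

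\bibitem{FM} I.~Fonseca and S.~M\"uller, Quasiconvex integrands and lower semicontinuity in $L^1$, \emph{SIAM J. Math. Anal.} {\bf 23} (1992), 1081--1098.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, Berlin, 1994.

\bibitem{KK} B.~Kirchheim and J.~Kristensen, On rank one convex functions that are homogeneous of degree one, \emph{Arch. Ration. Mech. Anal.} {\bf 221} (2016), 527--558.

\bibitem{La} C.~J.~Larsen, Quasiconvexification in $W^{1,1}$ and optimal jump microstructure in $BV$ relaxation, \emph{SIAM J. Math. Anal.} {\bf 29} (1998), 823--848.

\bibitem{LM} C.~Licht and G.~Michaille, Global-local subadditive ergodic theorems and application to homogenization in elasticity, \emph{Ann. Math. Blaise Pascal} {\bf 9} (2002), 21--62.

\bibitem{MV} A.~Massaccesi and D.~Vittone, An elementary proof of the rank-one theorem for $BV$ functions, \emph{J. Eur. Math. Soc.} {\bf 21} (2019), 3255--3258.

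\bibitem{MM} K.~Messaoudi and G.~Michaille, Stochastic homogenization of nonconvex integral functionals, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} {\bf 28} (1994), 329--356.

\bibitem{NSS} S.~Neukamm, M.~Sch\"affner and A.~Schl\"omerkemper, Stochastic homogenization of nonconvex discrete energies with degenerate growth, \emph{SIAM J. Math. Anal.} {\bf 49} (2017), 1761--1809.

\bibitem{Ri} F.~Rindler, Lower semicontinuity and Young measures in $BV$ without Alberti's Rank-One Theorem, \emph{Adv. Calc. Var.} {\bf 5} (2012), 127--159.

\bibitem{RR} M.~Ruf and T.~Ruf, Stochastic homogenization of degenerate integral functionals and their Euler--Lagrange equations, \emph{J. \'Ec. polytech. Math.} {\bf 10} (2023), 253--303.

\bibitem{RZ} M.~Ruf and C.~I.~Zeppieri, Stochastic homogenization of degenerate integral functionals with linear growth, \emph{Calc. Var. Partial Differential Equations} {\bf 62} (2023), Paper No. 138; arXiv:2210.14829.

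\end{thebibliography}

\end{document}
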